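# The exact size of invertibility critical hypergraphs of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all sufficiently large $d$, the maximum number of edges of an invertibility critical hypergraph of degree $d$ is exactly $\binom{2d-2}{d-1}+2d-3$. For large $d$ we also determine Knill's two related edge-cover functions exactly, and Tuza's set-pair function $n(d,d-1)$.

## 1. Introduction

All sets and hypergraphs are finite. A hypergraph is *invertible* if some permutation $\pi$ of its vertices satisfies $\pi(E)\cap E=\emptyset$ for every edge $E$. It is *invertibility critical* if it is not invertible but becomes invertible when any one edge is deleted. It has *degree $d$* if every vertex lies in at most $d$ edges. An *edge cover* of a graph is a family of vertex sets such that every edge of the graph is contained in one of them.

Following Knill [4], define:

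- $i(d)$, the maximum number of edges of an invertibility critical hypergraph of degree $d$;
- $b(d)$, the maximum size of a minimal edge cover of degree $d$ of a complete bipartite graph;
- $c(d)$, the same maximum for complete graphs.

Throughout, put
$$M=\binom{2d-2}{d-1},\qquad \varepsilon=\frac1{2d-3},\qquad M^*=4\binom{2d-4}{d-2}=(1+\varepsilon)M .$$

A *pair* $P=(S,T)$ consists of two disjoint sets, called its *sides*. Its *support* is $S\cup T$, and its *type* is $(|S|,|T|)$. A point *lies in* $P$ if it lies in the support. Two pairs $(S,T)$ and $(S',T')$ *cross* if $S\cap T'$ and $S'\cap T$ are both nonempty. Their *distance* is $|S\triangle S'|+|T\triangle T'|$. A family of pairwise crossing pairs is an *intersecting set-pair system* (ISP), and its *ground set* is the union of the supports. Let $n(a,b)$ be the maximum size of the ground set of an ISP whose pairs all have type $(a,b)$.

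### Previous results

Knill [4] proved $c(d)\le i(d)\le b(d)\le c(d+1)$ and
$$3\cdot2^{d-2}-2\le i(d)\le(d-1)\binom{2d-1}{d}+1 .$$

Better bounds follow from work on set-pair systems, since $b(d)\le n(d,d-1)$ (see Section 2). Tuza [6] proved $n(d,d-1)\le(2+o(1))M$. He also gave a construction which shows $c(d)\ge2\binom{2d-4}{d-2}+2d-4$.

Recently Iarovikova, Kupavskii, Liu, Lobatskii and Shubin [3] determined $n(a,b)$ asymptotically. In particular, $n(d,d-1)=(1+o(1))M$. The best bounds obtainable from these results are
$$\left(\tfrac12+o(1)\right)M\le c(d)\le i(d)\le b(d)=(1+o(1))M .$$
Improving on Majumder [5], the authors of [3] also showed that a maximal intersecting $d$-uniform family has at most $(\frac12+o(1))M$ points. Such families are dual to a subclass of the covers that define $c(d)$.

### New results

We close the factor of two for $i(d)$, and we replace all three estimates by exact formulas.

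**Theorem 1.** *For all sufficiently large $d$,*
$$i(d)=\binom{2d-2}{d-1}+2d-3,$$
$$b(d)=n(d,d-1)=4\binom{2d-4}{d-2}+2d-4,$$
$$c(d)=2\binom{2d-4}{d-2}+2d-4 .$$

By [4, Theorem 1.4], this also gives the exact maximum size of a union of minimal covers of size at most $d$ of a family of sets of size at most $d$. The third formula says that Tuza's construction is optimal. We do not compute the threshold on $d$. Some threshold is needed for $c$, since the Fano plane gives $c(3)\ge7$.

The upper bounds come from the following theorem. Call two pairs *remote* if their distance is at least $d$.

**Theorem 2.** *Let $d$ be sufficiently large. Let $(A_i,B_i)_{i\in I}$ be an ISP of pairs of type $(d,d-1)$, with ground set $V$.*

*(a) We have $|V|\le M^*+2d-4$.*

*(b) If the sets $A_i$ pairwise intersect, then $|V|\le M+2d-3$.*

*(c) At most $M^*/2+2d-4$ points lie in two remote pairs.*

We use Tuza's procedure of repeatedly removing private points [6]. As in [3], we separate points of low and high degree and order the latter at random. Lemma 4(i) below is also from [3].

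Exactness comes from a local inequality with a gap (Lemma 6) and a stability theorem for Bollobás's inequality (Proposition 5). Together they bound every error term by a small multiple of a single deficit $\Lambda$, which enters the final count with a negative sign.

## 2. Theorem 2 implies Theorem 1

Two families $\mathcal A,\mathcal B$ are *cross-intersecting* if $A\cap B\neq\emptyset$ for all $A\in\mathcal A$ and $B\in\mathcal B$. A point $x$ is *essential* for them if $A\cap B=\{x\}$ for some such $A,B$.

For a hypergraph with edge set $\mathcal H$, let $\mathcal H_v$ be the set of edges containing the vertex $v$. Conversely, a list of sets has a *dual* hypergraph. Its vertices are the entries of the list, and each point gives one edge, consisting of the entries that contain it. A permutation $\pi$ inverts a hypergraph exactly when $\mathcal H_v\cap\mathcal H_{\pi(v)}=\emptyset$ for all $v$.

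### Upper bounds

**Lemma 3.** *Let $\mathcal A,\mathcal B$ be cross-intersecting families of sets of size at most $d$, and let $X$ be their set of essential points. For large $d$ we have $|X|\le n(d,d-1)\le M^*+2d-4$. If $\mathcal A$ is intersecting, then $|X|\le M+2d-3$. If $\mathcal A=\mathcal B$, then $|X|\le M^*/2+2d-4$.*

*Proof.* Delete members of $\mathcal A$ for as long as all points of $X$ remain essential. Then for each remaining $A$ there are $x_A\in X$ and $B_A\in\mathcal B$ such that $A$ is the only remaining member with $A\cap B_A=\{x_A\}$. Hence the pairs $(A,B_A\setminus\{x_A\})$ form an ISP whose ground set contains $X$. Pad the sides with distinct new points to obtain type $(d,d-1)$, and apply Theorem 2(a) or (b).

Suppose $\mathcal A=\mathcal B$. We may assume $|X|\ge2$, so no member is a singleton. This time delete each member from both families simultaneously. Since $B_A\ne A$, the same argument gives an ISP. After padding, every $x\in X$ is the exact intersection of two first sides, so it lies in two pairs at distance at least $2d-2$. Apply Theorem 2(c). ∎

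Let $\mathcal H$ be a minimal edge cover of a complete bipartite graph. The sets $\mathcal H_v$ from the two parts form cross-intersecting families, and by minimality every member of $\mathcal H$ is essential. For a complete graph the same holds with $\mathcal A=\mathcal B$. This gives the upper bounds on $b(d)$ and $c(d)$.

Now let $\mathcal H$ be invertibility critical. For a vertex set $U$, put
$$N(U)=\{w:\mathcal H_v\cap\mathcal H_w=\emptyset\text{ for some }v\in U\}.$$
By Hall's theorem, some $U$ has $|N(U)|<|U|$. Put $U_0=U\setminus N(U)$. By symmetry of disjointness, $N(U_0)\subseteq N(U)\setminus U$. Thus $|N(U_0)|<|U_0|$ and $U_0\cap N(U_0)=\emptyset$. The families
$$\mathcal A=\{\mathcal H_v:v\in U_0\}\ \subseteq\ \mathcal B=\{\mathcal H_w:w\notin N(U_0)\}$$
are cross-intersecting, so $\mathcal A$ is intersecting. Deleting any edge must enlarge $N(U_0)$, so every edge is essential. Lemma 3 gives $i(d)\le M+2d-3$.

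### Lower bounds

Let $d\ge4$.

**The function $c$ (Tuza [6]).** Take $|Y|=2d-4$. For each unordered partition of $Y$ into two halves, take a $2\times2$ array of new points. Form the two sets "first half plus a row" and the two sets "second half plus a column". The resulting family is intersecting, and all its $M^*/2+2d-4$ points are essential. Its dual is a minimal edge cover of a complete graph.

**The function $b$.** Use the bipartite form of the same construction, with one array for each $S\in\binom Y{d-2}$. Put "$S$ plus a row" in $\mathcal A$, and "$Y\setminus S$ plus a column" in $\mathcal B$. These families are cross-intersecting, and all $M^*+2d-4$ points are essential. Dualizing and using Lemma 3 gives $n(d,d-1)\ge b(d)\ge M^*+2d-4$.

**The function $i$.** Take $|Y|=2d-3$. For each of the $M/2$ sets $T\in\binom Y{d-2}$, take new points $x_T,y_T$. Put
$$(Y\setminus T)\cup\{x_T\},\ (Y\setminus T)\cup\{y_T\}\in\mathcal A,\qquad T\cup\{x_T,y_T\}\in\mathcal B .$$
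Every member of $\mathcal A$ meets every member of $\mathcal A\cup\mathcal B$. All $M+2d-3$ points are essential for $\mathcal A,\mathcal B$; for $y\in Y$, use $T,T'$ with $T'\setminus T=\{y\}$.

Consider the dual of the list consisting of $\mathcal A$, $\mathcal B$ and $M-1$ empty sets. It has degree $d$. It is not invertible, because the $M$ members of $\mathcal A$ would all have to be mapped to empty sets.

Delete the edge corresponding to a point $x$, and choose $A\in\mathcal A$, $B\in\mathcal B$ with $A\cap B=\{x\}$. Exchange $A$ with $B$, and exchange the other members of $\mathcal A$ with the empty sets.

It remains to permute $\mathcal B\setminus\{B\}$. The disjointness graph on $\mathcal B$ is the Kneser graph $K(2d-3,d-2)$, which is regular, connected and non-bipartite. Its bipartite double cover is therefore regular and connected. So every nonempty proper vertex subset $U$ has more than $|U|$ neighbours. Hall's condition thus survives the deletion of $B$, and the required permutation exists. Hence $i(d)\ge M+2d-3$.

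The rest of the paper proves Theorem 2.

## 3. Random orders

From now on $d$ is large, and
$$D=\lfloor d^{1/10}\rfloor,\qquad r=\lceil10\log_2d\rceil .$$
All implied constants are absolute, and every $o(1)$ is bounded by a function of $d$ alone that tends to zero. In particular, $o(\Lambda)$ means $o(1)\cdot\Lambda$, however small $\Lambda\ge0$ may be.

Give each point $x$ an independent uniform position $\xi_x\in[0,1]$. Write $S<T$ if every point of $S$ precedes every point of $T$. For a pair $P=(S,T)$, let $F(P)$ be the event $S<T$. The *weight* of $P$ is
$$w(P)=\Pr F(P)=\binom{|S|+|T|}{|S|}^{-1},$$
and the weight of a family is the sum of the weights of its members. Crossing pairs have disjoint events. This gives Bollobás's inequality [1]: *every ISP has weight at most $1$.*

If $P$ is obtained from a pair of type $(d,d-1)$ by deleting $k\le r$ points, then expanding the binomial coefficient gives
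$$w(P)=\bigl(1+O(r^2/d)\bigr)\,2^{k-1}/M. \tag{1}$$

**Lemma 4.** *Let $P=(S,T)$ and $P'=(S',T')$ have all sides of size between $d-r$ and $d$.*

*(i) If exactly one of $S\cap T'$ and $S'\cap T$ is empty, then $\Pr(F(P')\mid F(P))\le2/d$.*

*(ii) If their distance is at least $\sqrt d/2$, then $\Pr(F(P)\cap F(P'))\le e^{-\Omega(\sqrt d)}/M$.*

*Proof.* (i) By symmetry, assume $S\cap T'=\emptyset$ and take $v\in S'\cap T$. The two events together imply $S<T\cup T'$ and $\{v\}<T'$. The first of these has probability at most $w(P)$. Given the first, the second has probability $1/(|T'|+1)$.

(ii) By symmetry, assume $|S\triangle S'|\ge\sqrt d/4$. Put $m=d-r$ and $g=\lfloor\sqrt d/8\rfloor$, so that $|S\cup S'|\ge m+g$. The two events together imply $S\cup S'<T$ or $S\cup S'<T'$. This has probability at most
$$2\binom{2m+g}{m}^{-1}\le2(2/3)^g\binom{2m}m^{-1}\le2(2/3)^g4^r/M .\qquad∎$$

## 4. Stability for Bollobás's inequality

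Partition a family $\mathcal C$ of pairs into *classes*: two pairs are in the same class if they have the same support and the same type. Distinct members of a class cross. Fix a class of maximum weight and call it the *main class*.

**Proposition 5.** *Let $\mathcal C$ be a family of pairs whose sides have sizes between $d-4$ and $d$. Suppose that each member fails to cross at most $3D$ other members, and that distinct members at distance at most $\sqrt d$ always cross. Let $\mathcal N$ be the event that no $F(P)$ with $P\in\mathcal C$ occurs. Put $\delta=\Pr\mathcal N$ and $\Lambda=\delta M$. Then:*

*(i) at most $O(\Lambda)$ members lie in classes of size at most $d^3$;*

*(ii) at most $O(d\Lambda)$ members lie outside the main class, and the main class has weight at least $1-O(d\delta)$;*

*(iii) $w(\mathcal C)\le1-\delta+o(\delta)$.*

*Proof.* Every member has weight $\Theta(1/M)$. A *swap* is a triple $\sigma=(P,u,v)$ with $P=(S,T)\in\mathcal C$, $u\in S$ and $v\in T$. Put
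$$P^\sigma=(S-u+v,\ T-v+u).$$
Call $\sigma$ *missing* if $P^\sigma\notin\mathcal C$. Call it *void* if no $Q\in\mathcal C$ satisfies $Q\subseteq P^\sigma$, where inclusion is taken side by side.

**Step 1: there are $O(d^2\Lambda)$ void swaps.**

Put $\eta=1/(100d)$. For a swap $\sigma=(P,u,v)$, let $G_\sigma$ be the event that

- $p:=\xi_v$ lies in $[0.4,0.6]$, and $p<\xi_u<p+\eta$;
- all of $S-u$ lies below $p-\eta$, and all of $T-v$ lies above $p+2\eta$.

Then $G_\sigma\subseteq F(P^\sigma)$. Considering only $|p-\frac12|\le d^{-1/2}$ in the integral gives
$$\Pr G_\sigma=\eta\int_{0.4}^{0.6}(p-\eta)^{|S|-1}(1-p-2\eta)^{|T|-1}\,dp=\Omega(4^{-d}d^{-3/2})=\Omega\Bigl(\frac1{d^2M}\Bigr).$$
On $G_\sigma$, for $y\in S$ and $z\in T$,
$$\xi_z-\xi_y\in(-\eta,0)\ \text{ if }(y,z)=(u,v),\qquad \xi_z-\xi_y>\eta\ \text{ otherwise.} \tag{2}$$

Hence different swaps of the same pair have disjoint events. So do swaps of two crossing pairs $(S,T)$ and $(S',T')$. To see this, take $y\in S\cap T'$ and $z\in T\cap S'$, and note that a number and its negative cannot both lie in $(-\eta,0)\cup(\eta,1]$.

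Obtain $G'_\sigma$ from $G_\sigma$ as follows. For each $P'\in\mathcal C\setminus\{P\}$ not crossing $P$, remove $F(P')$ and the events $G_{\sigma'}$ of all swaps $\sigma'$ of $P'$. A swap moves a pair by distance $4$, so Lemma 4(ii) applies to each of these $O(Dd^2)$ removals. Thus $\Pr G'_\sigma=(1-o(1))\Pr G_\sigma$. The events $G'_\sigma$ are pairwise disjoint.

Now let $\sigma$ be void. Put $K=S\cup T$, and condition on positions in $K$ that satisfy $G_\sigma$. Then $F(P)$ fails. Suppose that $Q=(S',T')\in\mathcal C$ crosses $P$ and that $F(Q)$ holds. By (2), $u\in T'$ and $v\in S'$. So $S'$ lies below $\xi_u$ and $T'$ lies above $\xi_v$. In particular,
$$S'\cap K\subseteq S-u+v,\qquad T'\cap K\subseteq T-v+u. \tag{3}$$

For $Q\in\mathcal C$ satisfying (3), call $(S'\setminus K,T'\setminus K)$ its *residue*, and let $(s,t)$ be the type of the residue. Since $\sigma$ is void, $s+t\ge1$. If $Q$ crosses $P$, the conditional probability of $F(Q)$ is at most
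$$(p+\eta)^s(1-p)^t\le1.03\,p^s(1-p)^t .$$
If two pairs satisfying (3) cross, then so do their residues. For any pairwise crossing family of such pairs, Bollobás's inequality therefore gives
$$\sum p^s(1-p)^t\le\max\binom{s+t}sp^s(1-p)^t, \tag{4}$$
where the sum and the maximum are over the family.

The distance from $Q$ to $P^\sigma$ is at most $2(s+t)+8$. So the pairs with $s+t\le\sqrt d/5$ are within distance $\sqrt d$ of each other, and they cross. For them, (4) is at most $\max(p,1-p)\le0.6$.

The remaining pairs split, by greedy colouring, into at most $3D+1$ pairwise crossing families. For each of these, (4) is $O(d^{-1/4})$, by the standard bound on the largest binomial probability.

So the conditional probability that $F(Q)$ holds for some $Q$ crossing $P$ is at most $1.03(0.6+o(1))<2/3$. It follows that $\Pr(G'_\sigma\cap\mathcal N)\ge\frac14\Pr G_\sigma$. Summing over the void swaps completes Step 1.

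**Step 2: there are $O(d^2\Lambda)$ missing swaps.**

Let $\sigma=(P,u,v)$ be missing but not void. Choose $Q=(S',T')\in\mathcal C$ with $Q\subsetneq P^\sigma$. The pairs $P,Q$ are distinct and at bounded distance, so they cross. This forces $v\in S'$ and $u\in T'$. Thus $\tau=(Q,v,u)$ is a swap, and $Q^\tau\subsetneq P$.

The swap $\tau$ is void. Indeed, a member of $\mathcal C$ properly contained in $P$ would be at bounded distance from $P$ without crossing it.

Given $\tau$, the points $u,v$ are determined, and $P$ must contain $Q^\tau$. The members of $\mathcal C$ containing $Q^\tau$ are at bounded distance from each other, so they cross. Removing $Q^\tau$ from them leaves an ISP with sides of size at most $4$. Hence there are at most $\binom84$ choices for $P$, and Step 2 follows from Step 1.

**Step 3: expansion.**

Consider a class of $m$ pairs of type $(a,n-a)$. Their first sides form a vertex set in the Johnson graph $J(n,a)$, in which two $a$-subsets of the support are adjacent if they differ by one exchange. The missing swaps of the class are exactly the edges leaving this vertex set. The graph is regular of degree $a(n-a)\ge(d-4)^2$.

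Any $m$ vertices of $J(n,a)$ span at most $nm\log_2m$ edges. To prove this, split them according to a point that lies in some but not all of them, into parts of sizes $m_0\le m_1$. At most $nm_0$ edges join the parts. The claim follows by induction, since $1+\log_2m_0\le\log_2m$.

Thus a class with $m\le d^3$ has at least $md^2/2$ missing swaps. With Step 2, this proves (i).

Let $\nu$ be the number of two-element subfamilies of $\mathcal C$ that do not cross. Bonferroni's inequalities and Lemma 4(ii) give
$$1-\delta\le w(\mathcal C)\le1-\delta+\nu e^{-\Omega(\sqrt d)}/M. \tag{5}$$
Since $\nu\le3D|\mathcal C|=O(DMw(\mathcal C))$, we get $w(\mathcal C)\le1+o(1)$. So every class other than the main one has weight $m/\binom na\le2/3$.

The graph $J(n,a)$ is connected, and its least nonzero Laplacian eigenvalue is $n$ [2, §9.1]. Therefore at least $nm\bigl(1-m/\binom na\bigr)\ge nm/3$ edges leave such a class. By Step 2, these classes have $O(d\Lambda)$ members in total. The lower bound in (5) now completes (ii).

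Finally, of two members that do not cross, at least one is outside the main class. So $\nu=O(Dd\Lambda)$, and (5) gives (iii). ∎

## 5. Counting the ground set

We treat the three parts of Theorem 2 together. In cases (a) and (b), put $X=V$ and $q=1$. In case (c), let $X$ be the set of points lying in two remote pairs, and put $q=2$. The set $X$ stays fixed when we pass to a subsystem. Write $V_i=A_i\cup B_i$.

The *degree* of a point is the number of pairs in which it lies. A point of the ground set is *light* if its degree is at most $D$, *heavy* if its degree exceeds $d^3$, and *medium* otherwise.

### 5.1. A minimal subsystem and its tokens

We first pass to a subsystem; afterwards, all degrees refer to that subsystem. We also attach one or more *tokens* to each light point.

**Cases (a) and (b).** Pass to a minimal subsystem with ground set $V$. Each light point has one token, which belongs to all pairs containing that point. By minimality, every pair has a *private* token, meaning one that belongs to no other pair.

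**Case (c).** For a point $x$, let $G_x$ be the graph on the pairs containing $x$ in which two pairs are adjacent if their distance is at most $2\sqrt d$. Call $x$ *split* if it lies in two remote pairs, or if it is light and $G_x$ is disconnected. Pass to a smallest subsystem in which all points of $X$ are split.

Give each light point $x$ one token for each component of $G_x$. This token belongs to the pairs in that component. Since $2D\sqrt d<d$, every light point of $X$ has at least two tokens.

By minimality, deleting a pair $i$ makes some $x\in X\cap V_i$ cease to be split. If $x$ is light, then $\{i\}$ is a component of $G_x$, so $i$ has a private token. If $x$ is not light, then it lies in two remote pairs, and any two remote pairs containing $x$ include $i$. In this case we say that $x$ *guards* $i$. A point guards at most two pairs.

In all cases, a pair has exactly one token for each of its light points, and the following hold.

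- **(T1)** Every light point of $X$ has at least $q$ tokens.
- **(T2)** Two pairs at distance at most $2\sqrt d$ that share a light point have the same token for it.
- **(T3)** Every pair has a private token or, in case (c) only, is guarded by a non-light point.

Call $i$ *wild* if $V_i$ contains at least $r$ non-heavy points, and *tame* otherwise. For tame $i$, let $k_i<r$ be its number of light points. Deleting these from $(A_i,B_i)$ gives the *core* $P_i=(S_i,T_i)$. Put $F_i=F(P_i)$. The *token pair* of $i$ has its tokens from $A_i$ as first side and its tokens from $B_i$ as second side.

If $i\ne j$ and the cores $P_i,P_j$ do not cross, then $V_i$ and $V_j$ share a light point. For a given $i$, this happens for at most $k_iD$ indices $j$.

### 5.2. Peeling and a local inequality

We apply Tuza's procedure to the tokens. Let $I_0$ be the set of tame indices, and let $Z_0$ be the set of their tokens.

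While $Z_{t-1}\ne\emptyset$, choose a minimal $I_t\subseteq I_{t-1}$ whose members together have all the tokens in $Z_{t-1}$. Each $i\in I_t$ has a token in $Z_{t-1}$ that belongs to no other member of $I_t$. Choose one such token and say that $i$ *owns* it. Remove the chosen tokens from $Z_{t-1}$ to get $Z_t$.

Let $h_i$ be the number of tokens owned by $i$. Then $|Z_0|=\sum_ih_i$, and $i\in I_t$ exactly when $h_i\ge t$. By construction:

- a member $i$ of $I_t$ has exactly $k_i-t$ tokens in $Z_t$;
- every token shared by two members of $I_t$ lies in $Z_t$.

Call a tame index *regular* if $h_i\ge1$, and *idle* otherwise. An idle index has no private token, so it is guarded.

Distinct regular indices $i,j$ are *parallel* if $S_i\cap T_j=S_j\cap T_i=\emptyset$ and their cores are at distance at most $\sqrt d$. In that case the original pairs are at distance at most $\sqrt d+2r\le 2\sqrt d$, so their token pairs cross by (T2).

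For a set $J$ of regular indices, put
$$W(J)=\sum_{i\in J}h_i2^{1-k_i}.$$

**Lemma 6.** *Let $J$ be a nonempty set of pairwise parallel regular indices. Then either $W(J)\le51/52$, or $W(J)=1$ and one of the following holds:*

*(I) $J=\{i\}$ and $h_i=k_i\in\{1,2\}$;*

*(II) $J=\{i,j\}$ with $k_i=k_j=3$, $h_i=3$ and $h_j=1$.*

*In cases (I) and (II), every token of a member of $J$ is owned by a member of $J$.*

*Proof.* Put $\beta(m)=\binom m{\lfloor m/2\rfloor}$ and $\rho(m)=2^{m-1}/\beta(m)$. Then $\rho(0)=\frac12$, $\rho(1)=\rho(2)=1$, and $\rho(m)\ge\frac43$ for $m\ge3$.

The token pairs of the members of $J\cap I_t$, restricted to $Z_t$, still cross. Bollobás's inequality gives
$$\sum_{i\in J\cap I_t}\frac1{\beta(k_i-t)}\le1 .$$
Multiply by $2^{-t}$ and sum over $1\le t\le H$, where $H=\max_{i\in J}h_i$. This gives
$$\sum_{i\in J}2^{1-k_i}\sum_{t=1}^{h_i}\rho(k_i-t)\le1-2^{-H}. \tag{6}$$

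The value $\rho(0)$ occurs only for an index $i$ with $h_i=k_i$. The restricted token pair of such an index at step $k_i$ is $(\emptyset,\emptyset)$, which crosses nothing. Hence $J\cap I_{k_i}=\{i\}$ and $H=k_i$. So $\rho(0)$ occurs at most once in (6), and replacing it by $1$ adds exactly $2^{-H}$ to the left side.

After this replacement, every term of every inner sum is at least $1$. If $k_i\ge4$, at least a quarter of the terms for $i$ are at least $\frac43$.

Write $W(J)=W'+W''$, where $W'$ comes from the indices with $k_i\le3$. We have shown that
$$W'+\tfrac{13}{12}W''\le1,$$
with strict inequality unless some $i\in J$ has $h_i=k_i$.

The number $W'$ is a multiple of $\frac14$. If $W'\le\frac34$, then $W(J)\le\frac34+\frac3{13}=\frac{51}{52}$. Otherwise $W'=1$ and $W''=0$, and some $i$ has $h_i=k_i\le3$. This index contributes $1$ if $k_i\le2$, and $\frac34$ if $k_i=3$. This gives (I) or (II).

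The last assertion is clear in case (I). In case (II), $i$ owns all its tokens. The two token pairs cross, so $j$ shares two tokens with $i$, and $j$ owns its third token. ∎

### 5.3. Gadgets

A *gadget* is a set $J$ as in (I) or (II) whose members all have the same core. Call an index *good* if it belongs to a gadget. Call the other regular indices *bad*.

No regular index outside a gadget is parallel to a member of it. Otherwise it would be parallel to all members, and adding it would give $W>1$. In particular, distinct gadgets are disjoint and have distinct cores. They also share no token, since a gadget owns all its tokens.

Let $\mathcal C$ be the family of cores of gadgets. If two of these cores are at distance at most $\sqrt d$, then by (T2) their gadgets share no light point, so the cores cross. Each core fails to cross at most $3D$ others. Thus **Proposition 5 applies to $\mathcal C$.**

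We use its notation $\mathcal N,\delta,\Lambda$. Let $Y$ be the support of the main class, with $Y=\emptyset$ if $\mathcal C$ is empty.

**Lemma 7.** *We have $\sum_{i\text{ bad}}h_i\le0.999\Lambda$. In particular, there are at most $\Lambda$ bad indices.*

*Proof.* Say that two distinct regular indices *clash* if they are not parallel and their cores do not cross. For bad $i$, let $F'_i$ be the event that $F_i$ holds and that $F_j$ fails for every $j$ clashing with $i$. There are at most $rD$ such $j$. By Lemma 4 and (1), each has $\Pr(F_j\mid F_i)\le2/d$. So $\Pr F'_i=(1-o(1))\Pr F_i$.

A good index is not parallel to $i$, so either it clashes with $i$ or its core crosses $P_i$. Hence $F_i'\subseteq\mathcal N$.

Let $J$ be the random set of bad indices $i$ for which $F'_i$ holds, and put $W=W(J)$. The members of $J$ are pairwise parallel. By (1),
$$\mathbb EW=(1+o(1))\frac1M\sum_{i\text{ bad}}h_i. \tag{7}$$
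Put $\alpha=\Pr(W=1)$ and $\theta=\mathbb E[W\mathbf 1_{\{W<1\}}]$. Lemma 6 gives
$$\mathbb EW=\alpha+\theta,\qquad \delta\ge\Pr(J\ne\emptyset)\ge\alpha+\tfrac{52}{51}\theta. \tag{8}$$

We show that $\alpha\le17\theta$. Call a bad index $j$ *junior* if it is the member with $h_j=1$ of some set of form (II). Its partner $j^*$ is unique, being the owner of its other two tokens.

Since $j$ is bad, the cores of $j$ and $j^*$ differ. They have the same total size, and no point lies on opposite sides of them. So $P_{j^*}$ has a point $y$ outside the support of $P_j$. By symmetry, assume $y\in S_{j^*}$. Choose any $v\in T_{j^*}$; then $v\notin S_j$. We obtain
$$\Pr(F_{j^*}\mid F_j)\le\Pr(\xi_y<\xi_v\mid F_j)=\mathbb E[\xi_v\mid F_j]\le\tfrac45,$$
because this expectation is $\frac34+o(1)$ if $v\in T_j$, and $\frac12$ otherwise.

Put $s=\sum_{j\text{ junior}}\Pr F_j$. A set of form (I) is a gadget, so $W=1$ forces $J=\{j,j^*\}$ for some junior $j$. Thus $\alpha\le\frac45s$.

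On the other hand, if $j$ is junior, $F'_j$ holds and $F_{j^*}$ fails, then $W<1$ and $j$ contributes $\frac14$ to $W$. So $\theta\ge\frac14(\frac15-o(1))s$. This gives $\alpha\le17\theta$.

Now (8) gives $\delta\ge(1+\frac1{918})\mathbb EW$, and the lemma follows from (7). ∎

**Lemma 8.** *There are at most $d^{-6}\Lambda$ wild indices.*

*Proof.* For each wild $i$, choose a set $R_i\subseteq V_i$ of exactly $r$ non-heavy points, and put $Q_i=(A_i\setminus R_i,B_i\setminus R_i)$. By (1), $w(Q_i)\ge d^{10}/(4M)$.

The pair $Q_i$ crosses the core of a good index $j$ unless $V_j$ contains a point of $R_i$ or a light point of $V_i$. There are at most $rd^3+2dD\le d^4$ such $j$, and each of their cores has weight $O(1/M)$. Therefore
$$\Pr(F(Q_i)\cap\mathcal N)\ge d^{10}/(8M).$$

On the wild indices, draw an arc $i\to j$ if $i\neq j$ and $R_i\cap V_j\ne\emptyset$. All out-degrees are at most $r(d^3-1)$. By Turán's bound, some independent set contains at least a $1/(2rd^3)$ fraction of the wild indices. Within this set the pairs $Q_i$ cross, so their events are disjoint. The number of wild indices is therefore at most $16rd^{-7}\Lambda$. ∎

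**Lemma 9.** *The number $z$ of non-light points outside $Y$ is $o(\Lambda)$.*

*Proof.* We first show that there are at most $2z+2\Lambda$ idle indices. By (T3), it suffices to show that at most $\Lambda$ points of $Y$ are guards.

If $\delta>d^{-2}$, this holds because $|Y|\le2d\le\Lambda$.

If $\delta\le d^{-2}$, the main class has $\Omega(M)$ members by Proposition 5(ii). The number of these at distance less than $d$ from any given one is at most $\bigl(\sum_{j<d/4}\binom dj\bigr)^2=o(M)$. So there are four distinct good indices with cores in the main class, such that the first two are remote and the last two are remote. All four pairs contain $Y$, so no point of $Y$ is a guard.

Next we count medium points. If a good pair contains a medium point, that point lies in every core of its class, so the class has size at most $d^3$. By Proposition 5(i), Lemma 7 and the bound on idle indices, only $O(\Lambda+z)$ tame pairs contain a medium point. Each contains fewer than $r$ of them. Counting incidences and using Lemma 8, the number of medium points is at most
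$$\frac{r\cdot O(\Lambda+z)+2d\cdot d^{-6}\Lambda}{D}=o(\Lambda+z).$$

A heavy point outside $Y$ lies only in pairs that are wild, idle, bad, or good with core outside the main class. By Proposition 5(ii) and the preceding bounds, there are $O(d\Lambda+z)$ such pairs. So the number of these points is at most
$$2d\cdot O(d\Lambda+z)/d^3=o(\Lambda+z).$$

Thus $z\le o(1)(\Lambda+z)$, which gives $z=o(\Lambda)$. ∎

For $P\in\mathcal C$, let $g(P)\in\{1,2,4\}$ be the number of tokens owned by its gadget, and put $\Gamma=\sum_{P\in\mathcal C}g(P)$. Every token is owned by a good or bad index, or belongs to a wild pair. Combining (T1) with Lemmas 7, 8 and 9, we obtain
$$q|X|\le\Gamma+(0.999+o(1))\Lambda+q|Y|. \tag{9}$$

## 6. Proof of Theorem 2

For $P=(S,T)\in\mathcal C$, define $\gamma(P)$ by
$$g(P)=(1+\gamma(P))\,M\,w(P).$$
Also put
$$\varphi(P)=\Pr\bigl(\max_{x\in S}\xi_x<\tfrac12\bigm|F(P)\bigr)=\Pr\bigl(\mathrm{Bin}(|S|+|T|,\tfrac12)\ge|S|\bigr).$$
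The equality holds because the set of positions is independent of the order of the points.

Let $\kappa=\binom{2d-4}{d-2}2^{-(2d-4)}=\Theta(d^{-1/2})$. For $n\ge2d-4$, no value of $\mathrm{Bin}(n,\frac12)$ has probability greater than $\kappa$.

In a gadget of form (II), each member has a token on both sides, since the token pairs cross. The possible types of cores are therefore the following.

| type of $P$ | $g(P)$ | $\gamma(P)$ | $2\varphi(P)-1$ |
|---|---|---|---|
| $(d-1,d-1)$ | 1 | $0$ | $\ge0$ |
| $(d,d-2)$ | 1 | $-1/d$ | $\ge-\kappa$ |
| $(d-2,d-1)$ | 2 | $0$ | $\ge0$ |
| $(d-1,d-2)$ | 2 | $0$ | $0$ |
| $(d,d-3)$ | 2 | $-2/d$ | $\ge-2\kappa$ |
| $(d-2,d-2)$ | 4 | $\varepsilon$ | $\kappa$ |
| $(d-1,d-3)$ | 4 | $-\varepsilon$ | $-\kappa$ |

**Parts (a) and (c).** The table and Proposition 5(iii) give
$$\Gamma\le M^*w(\mathcal C)\le M^*-(1-o(1))\Lambda .$$
By (9),
$$q|X|\le M^*+q|Y|-\Lambda/2000. \tag{10}$$
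If $\delta>d^{-2}$, then $\Lambda/2000>4d\ge q|Y|$, and we are done.

Otherwise the main class has weight $1-O(1/d)$. If its type is $(d-2,d-2)$, then $|Y|=2d-4$, and (10) gives the required bound. For any other type, the table improves the bound on $\Gamma$, and hence (10), by at least $\varepsilon M/2>4d$.

In every case, $|X|\le M^*/q+2d-4$.

**Part (b).** Here each light point has a single token, so distinct gadgets share no light point. Hence $\mathcal C$ is an ISP, the events $F(P)$ are disjoint, and $w(\mathcal C)=1-\delta$. For the same reason, the first sides of the cores in $\mathcal C$ pairwise intersect.

Consider the event that one of these first sides lies entirely below $\frac12$. It is disjoint from its mirror image under $\xi\mapsto1-\xi$, so it has probability at most $\frac12$. Thus $\sum_Pw(P)\varphi(P)\le\frac12$, or equivalently
$$\sum_{P\in\mathcal C}w(P)\bigl(2\varphi(P)-1\bigr)\le\delta .$$

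Since $\varepsilon\le1/d$, every row of the table satisfies $\gamma(P)\le(\varepsilon/\kappa)(2\varphi(P)-1)$. Also $\varepsilon/\kappa=O(d^{-1/2})$. Therefore
$$\Gamma\le M(1-\delta)+(\varepsilon/\kappa)M\delta=M-(1-o(1))\Lambda,$$
and (9) gives
$$|V|\le M+|Y|-\Lambda/2000 .$$

This proves (b) unless $\delta\le d^{-2}$ and $|Y|=2d-2$. In that case the main class has weight $\mu=1-O(1/d)$, and its type is $(d-1,d-1)$ or $(d,d-2)$.

The first type is impossible. An intersecting family of $(d-1)$-subsets of $Y$ contains no two complementary sets, which would force $\mu\le\frac12$.

For the second type, the table gives
$$\Gamma\le M\bigl(1-\delta-\mu/d+\varepsilon(1-\mu)\bigr)\le M-\Lambda-\frac M{2d},$$
and (9) yields $|V|<M$.

This completes the proof of Theorem 2, and hence of Theorem 1. ∎
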